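\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\ch}{ch}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innertheorem}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnertheorem{#1}\innertheorem}
  {\endinnertheorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\title{Three chords and the Loewner inequality for optical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of \'Alvarez Paiva,
Balacheff, and Tzanev: a planar convex body that meets every integer line has
area at least $3/2$, with equality for a single triangle up to unimodular maps;
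and an optical hypersurface that encloses a volume $V$ in the cotangent bundle of
the $2$-torus has a closed characteristic of action at most $\sqrt{V/3}$. The
first follows by applying the arithmetic-geometric mean inequality to three
chords of the body. This argument finds the required area inside a
quadrilateral, which lets us obtain the second from Stokes's formula in place of
the asymptotic volume theorem of Burago and Ivanov.
\end{abstract}

\maketitle

\section{Introduction}

By Minkowski's first theorem, \textit{a $0$-symmetric planar convex body whose
only interior integer point is the origin has area at most $4$}. Without
symmetry the area can be as large as we like, but \'Alvarez Paiva, Balacheff,
and Tzanev~\cite{ABT} discovered that a sharp bound survives for the dual body.
That body meets every \emph{integer line} $m\cdot p=1$,
$m\in\Z^2\setminus\{0\}$, because it contains the origin and its support
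function is at least $1$ at each such $m$. Following~\cite{ABT}, we call a convex
body \emph{unavoidable} if it meets all these lines.

\begin{maintheorem}{I}
Every unavoidable convex body in the plane has area at least $3/2$. The ones of
area $3/2$ are exactly the images under $GL(2,\Z)$ of the triangle
$T=\ch\{(1,0),(0,1),(-1,-1)\}$.
\end{maintheorem}

From this they deduced a non-reversible Finsler version of Loewner's inequality
(\cite[Theorem~IV]{ABT}).

\begin{definition*}
A smooth hypersurface in $T^*\T^2$ is \emph{optical} if it cuts each cotangent
plane along a closed curve of positive curvature that surrounds the origin.
Volumes in $T^*\T^2$ are computed with the square $\omega^2$ of the symplectic
form.
\end{definition*}

\begin{maintheorem}{II}
An optical hypersurface in $T^*\T^2$ that encloses a volume $V$ has a closed
characteristic of action at most $\sqrt{V/3}$. In Finsler terms, a $2$-torus of
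Holmes-Thompson area $3/(2\pi)$ has a non-contractible closed geodesic of length
at most $1$.
\end{maintheorem}

There are two proofs of Theorem~I in~\cite{ABT}. One is an algorithm that
deforms unavoidable polygons into integer polygons. The other observes that an
unavoidable body has lattice width at least $2$ and invokes the sharp
area-width inequality of Fejes T\'oth and Makai~\cite{FTM}, which rests on
Behrend's reverse isodiametric inequality. The area-width inequality also
follows from Minkowski's theorem and Eggleston's volume-product
inequality~\cite{Eggleston} (see~\cite[\S2]{BF} for a recent account), and Lian
and Xue~\cite{LX} have now derived its $n$-dimensional form from the symmetric
Mahler inequality.

Theorem~II is obtained in~\cite{ABT}, and in the survey~\cite{BG}, by a method of
Sabourau~\cite{Sabourau}: one reduces to flat metrics by means of the theorem of
Burago and Ivanov~\cite{BI} that passing to the stable norm does not increase the
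Holmes-Thompson area, extended to non-reversible metrics.

The proofs below need no deformation of polygons, no theorem of Minkowski, no
volume-product or isodiametric inequality, and no asymptotic volume estimate.
They both go through the following statement.

\begin{maintheorem}{III}
Every unavoidable planar convex body contains points $p_1,p_2,p_3,p_4$, not
necessarily distinct, with $\det(p_1-p_2,\,p_3-p_4)\geq 3$.
\end{maintheorem}

It matters that four points are enough. Burago and Ivanov represent the vertices
of a polygon by closed $1$-forms and integrate the formula for its area, and for
this they must construct forms that keep their cyclic order in the cotangent
planes. For four points, the formula bounds the area of the convex hull from
below \emph{in whatever order the points come}. Any representatives lying inside
the hypersurface will then do, and these are easy to write down.

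We do not claim Theorem~III as a new fact. It can be read off from the stronger
inequality $\lambda_1(C)\lambda_1(C^*)\leq 4/3$ for the first minima of a
$0$-symmetric planar convex body and its dual, which Schrijver~\cite{Schrijver}
used to study graphs on the torus. What we offer is its direct proof, which also
settles the equality case of Theorem~I, and the shortcut it gives to Theorem~II.

\runin{Plan of the paper}
Section~\ref{prelims} contains two elementary remarks on chords.
Theorems~III and~I are proved in Section~\ref{numbers}, and Theorem~II in
Section~\ref{systolic}.

\section{A little convex geometry}\label{prelims}

A \emph{convex body} is a compact convex set with non-empty interior. We write
$|K|$ for area and $\ch$ for convex hull. By a \emph{chord} of $K$ we mean any
segment contained in $K$. The vectors of the chords form the $0$-symmetric
convex body $K-K$, and the \emph{width}
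$$
  W(m):=\max\{m\cdot u : u\in K-K\}
$$
is a norm on $\R^2$. An unavoidable body meets both lines $m\cdot p=\pm1$, and so
\begin{equation}\label{width}
  W(m)\geq 2 \quad\text{for all } m\in\Z^2\setminus\{0\}.
\end{equation}

\begin{lemma}\label{four}
Any four points in the plane satisfy
$$
  |\det(p_1-p_2,\,p_3-p_4)|\leq 2\,|\ch\{p_1,p_2,p_3,p_4\}| .
$$
\end{lemma}

\begin{proof}
We may assume $p_1\neq p_2$. If the line $p_1p_2$ separates $p_3$ from $p_4$,
the triangles $p_1p_2p_3$ and $p_1p_2p_4$ do not overlap and the left-hand side
is twice the sum of their areas. Otherwise it is twice the difference.
\end{proof}

\section{Unavoidable bodies in the plane}\label{numbers}

\subsection{Three chords}

Unimodular changes of coordinates preserve areas and unavoidability, and we use
them freely. The next lemma contains Theorem~III.

\begin{lemma}\label{three}
If $K$ is unavoidable, there are vectors $u,v,w\in K-K$ such that either
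\begin{enumerate}
  \item two of them have determinant greater than $3$, or
  \item in suitable unimodular coordinates $u=(2,-1)$, $v=(-1,2)$, $w=(-1,-1)$,
  so that $\det(u,v)=\det(v,w)=\det(w,u)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ minimize $W$ on $\Z^2\setminus\{0\}$. By~\eqref{width} there is
$u\in K-K$ with $a\cdot u=2$. Being primitive, $a$ belongs to a basis $a,b$ of
$\Z^2$. Adding a multiple of $a$ to $b$, we arrange that $-2\leq b\cdot u\leq 0$.
Set $c=-a-b$.

Choose $v,w\in K-K$ maximizing $b\cdot v$ and $c\cdot w$, and note that
$$
  |a\cdot v|\leq W(a)\leq W(b)=b\cdot v .
$$
By~\eqref{width} we can shrink $v$ and $w$ until $b\cdot v=c\cdot w=2$, and then
$|a\cdot v|\leq 2$. Since $a+b+c=0$, the scalar products take the form
$$
\begin{array}{c|ccc}
    & a & b & c\\ \hline
  u & 2 & -2\alpha & -2(1-\alpha)\\
  v & -2(1-\beta) & 2 & -2\beta\\
  w & -2\gamma & -2(1-\gamma) & 2
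\end{array}
\qquad\text{with } 0\leq\alpha\leq1,\quad \beta\geq0 .
$$
In the coordinates given by the first two columns,
\begin{gather*}
  \det(u,v)=4-4\alpha(1-\beta),\qquad \det(v,w)=4-4\beta(1-\gamma),\\
  \det(w,u)=4-4\gamma(1-\alpha).
\end{gather*}

If (1) fails, the products $\alpha(1-\beta)$, $\beta(1-\gamma)$, and
$\gamma(1-\alpha)$ are all at least $1/4$. Each has a factor known to be
non-negative, so all six factors are positive. The arithmetic-geometric mean
inequality gives
$$
  \alpha+(1-\beta)\geq1,\qquad \beta+(1-\gamma)\geq1,\qquad
  \gamma+(1-\alpha)\geq1 .
$$
The left-hand sides add up to $3$. Equality therefore holds throughout, every
factor is $1/2$, and we are in case~(2).
\end{proof}

The last step is the classical argument showing that a triangle inscribed in
another cuts off a corner with at most a quarter of the total area (Problem~6 of
the 1966 International Mathematical Olympiad).

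\subsection{Proof of Theorem~I}

Lemmas~\ref{four} and~\ref{three} give $|K|\geq 3/2$ for every unavoidable
body $K$.

Suppose that $|K|=3/2$. Then case~(2) of Lemma~\ref{three} holds, and we fix
three chords of $K$ with vectors $u$, $v$, $w$. The convex hull of any two of
them has area at least $3/2$, so it is all of $K$. Hence \textit{each extreme
point of $K$ is an endpoint of at least two of the three chords}. There are only
six endpoints and at least three extreme points, so $K$ is a triangle and the
chords are its sides.

The sides of a triangle, given as vectors up to sign, determine it up to
translation and central symmetry. Thus $K=\pm S+t$ for some $t\in\R^2$, where
$$
  S=\ch\{(1,0),(-1,1),(0,-1)\}
$$
is the image of $T$ under the unimodular map $(x,y)\mapsto(x-y,y)$. The
triangles $\pm S$ project onto $[-1,1]$ on both axes. Since $K$ meets the four
lines $x=\pm1$, $y=\pm1$, we get $t=0$.

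Conversely, $T$ has area $3/2$ and contains the origin. The values of
$m\in\Z^2\setminus\{0\}$ at its vertices are integers that add up to zero and do
not all vanish. One of them is at least $1$, and so $T$ is unavoidable. \qed

\section{The systolic inequality}\label{systolic}

\subsection{From hypersurfaces to metrics}

Let $\Sigma$ be an optical hypersurface in $T^*\T^2=(\R^2/\Z^2)\times\R^2$, and
let $D_x$ be the convex body it bounds in the cotangent plane at $x$. The
enclosed volume is
$$
  V=2\int_{\T^2}|D_x|\,dx ,
$$
and $F(x,v):=\max\{p\cdot v: p\in D_x\}$ is a Finsler metric, possibly
non-reversible, whose Holmes-Thompson area is by definition $V/(2\pi)$. We take
for granted two textbook facts. First, the closed geodesics of $F$ are the
projections of the closed characteristics of $\Sigma$, and length equals action.
Second, the infimum $s>0$ of the lengths of non-contractible loops is attained by
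a closed geodesic.

Dilating the fibers by $\lambda$ multiplies $s$ by $\lambda$ and $V$ by
$\lambda^2$. So \textit{we assume that $s=1$, and must prove that $V\geq3$}.

\subsection{The unavoidable body of a Finsler torus}

Lift $F$ to $\R^2$ and let $d(x,y)$ be the infimum of the lengths of paths from
$x$ to $y$. This function need not be symmetric, but it satisfies the triangle
inequality, is invariant under integer translations, and lies between two
positive multiples of the Euclidean distance. Consequently $N(m):=d(0,m)$ is
subadditive on $\Z^2$, and
$$
  K:=\{\xi\in\R^2 : \xi\cdot m\leq N(m)\text{ for all } m\in\Z^2\}
$$
is a convex body with the origin in its interior.

This body is the dual unit ball of the stable norm, and the next two lemmas are
familiar in that language (compare \cite[Lemma~4.32]{Gromov} and the calibrating
functions of~\cite{BI}). We prove them directly from the definition of $K$.

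\begin{lemma}\label{unavoidable}
The body $K$ is unavoidable.
\end{lemma}

\begin{proof}
As $K$ is convex and contains the origin, it is enough to meet the lines
$m\cdot\xi=1$ with $m$ primitive. After a unimodular change of coordinates
$m=(1,0)$, and we are looking for a point $(1,t)\in K$.

We first check that
\begin{equation}\label{winding}
  N(k,0)\geq k\quad\text{for all } k\in\Z .
\end{equation}
Only $k>0$ needs an argument. A path from the origin to $(k,0)$ projects to a
loop that winds $k$ times around the cylinder $(\R/\Z)\times\R$. By
approximation, we may take this loop to be a polygon with finitely many
self-intersections. Splitting it repeatedly at these points, we decompose it
into simple loops, each traversed in its original direction. A simple loop on a
cylinder has winding number $0$ or $\pm1$, so at least $k$ of them have winding
number $1$. These are non-contractible in $\T^2$ and have length at least $1$.
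This proves~\eqref{winding}.

What remains is the extension step of the Hahn-Banach theorem.
By~\eqref{winding}, the point $(1,t)$ belongs to $K$ as soon as
$$
  \frac{j'-N(j',-l')}{l'}\;\leq\; t\;\leq\;\frac{N(j,l)-j}{l}
$$
for all integers $j,j'$ and all positive integers $l,l'$. Such a $t$ exists
because no lower bound exceeds an upper bound: by subadditivity
and~\eqref{winding},
\[
  l'N(j,l)+l\,N(j',-l')\geq N(l'j+lj',0)\geq l'j+lj'. \qedhere
\]
\end{proof}

\begin{lemma}\label{forms}
For each $\xi\in K$ there is a Lipschitz function $\varphi:\T^2\to\R$ such that
$\xi+d\varphi(x)\in D_x$ for almost every $x$.
\end{lemma}

\begin{proof}
For $x\in\R^2$, set
$$
  f(x):=\inf_{m\in\Z^2}\bigl(\xi\cdot m+d(m,x)\bigr).
$$
The infimum is finite: $\xi\cdot m\geq-N(-m)=-d(m,0)$, so each term is at least
$-d(x,0)$. Translation invariance and the triangle inequality give
$$
  f(x+m)=f(x)+\xi\cdot m \quad\text{and}\quad f(y)-f(x)\leq d(x,y).
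$$
Thus $\varphi(x):=f(x)-\xi\cdot x$ is periodic and Lipschitz. By Rademacher's
theorem $f$ is differentiable almost everywhere. Where it is, the inequality
above yields $df(x)\cdot v\leq F(x,v)$ for all $v$, which says that
$df(x)\in D_x$.
\end{proof}

\subsection{Proof of Theorem~II}

By Lemma~\ref{unavoidable} and Theorem~III there are
$\xi_1,\xi_2,\xi_3,\xi_4\in K$ with $\det(\xi_1-\xi_2,\xi_3-\xi_4)\geq3$. Let
$\eta_i=\xi_i+d\varphi_i$ be the $1$-forms supplied by Lemma~\ref{forms}. Then
$$
  3\leq\det(\xi_1-\xi_2,\xi_3-\xi_4)
   =\int_{\T^2}(\eta_1-\eta_2)\wedge(\eta_3-\eta_4)
   \leq 2\int_{\T^2}|D_x|\,dx=V .
$$
The first equality is Stokes's formula. It holds for Lipschitz $\varphi_i$
because the differentials of their mollifications converge in $L^2$. The
inequality after it is Lemma~\ref{four}, applied to the four points
$\eta_i(x)\in D_x$. \qed

\medskip
\noindent\textit{Remark.}
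The bodies $D_x$ are strictly convex, so none is the convex hull of four points,
and in fact $V>3s^2$. The constant cannot be improved. Take all the $D_x$ equal
to one smooth, positively curved body that contains $T$ and is close to it. Then
every closed geodesic has length at least $1$, while $V$ is as close to $3$ as we
wish.

\end{document}
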